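\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\bu}{\bar{u}}
\newcommand{\bv}{\bar{v}}

\title{Spin state sums as words:\\ a short proof of the parity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barrett and Tavares that a spin state sum model assigns to a closed surface of genus $g$ the number $R\,\eps(\eta^g)$ if the spin structure is even and $R\,\eps(\chi\eta^{g-1})$ if it is odd. An arbitrary diagram is rewritten as a word, from which one identity removes the handles in turn. The relation $\eta^2=\chi^2$ comes from applying that identity in two ways to a word of eight letters.

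The argument works over any field and needs neither Pachner's theorem, nor the Whitney--Graustein theorem, nor the mapping class group. Independence of the triangulation and of the immersion follow from it.
\end{abstract}

\section{Introduction}

\subsection{What can a spin model detect?}

A closed surface offers a topological theory very little to measure: its genus and, once fermions are allowed, one further sign. The state sums of Fukuma, Hosono and Kawai \cite{FHK} see the genus. Barrett and Tavares \cite{BT,Tavares} added a crossing map to these models, and proved that the new models see the genus, the parity of the spin structure, and nothing else. Their result, \cite[Theorem 4.14]{Tavares} and \cite[Theorem 4.11]{BT}, is a formula for the partition function in terms of two algebra elements $\eta$ and $\chi$. It is theorem~\ref{theo:main} below.

The proof in \cite{Tavares} has two halves. First, Pachner's theorem, the Reidemeister moves for ribbon graphs and the Whitney--Graustein theorem bring every diagram to a standard form. Second, two cylinder projectors are studied and used in a chain of about forty diagrams which shows $\eta^2=\chi^2$.

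Another route is pointed out in the final remarks of \cite{Tavares}. One proves that the state sum is invariant under diffeomorphisms, as Novak and Runkel \cite{NR} and Runkel and Szegedy \cite{RS} do for their combinatorial models. One then quotes the classification of mapping class group orbits of spin structures (see \cite{RW}). This keeps the invariance theorem and exchanges the calculation for a second piece of topology.

\subsection{Words in place of diagrams}

We prove no invariance theorem beforehand. After fixing definitions in \S\ref{sec:models}, we show in \S\ref{sec:algebra} that one identity, lemma~\ref{lem:handle}, does the work of both halves of the original proof. In \S\ref{sec:partition} it reduces any diagram to a product of $\eta$'s and $\chi$'s. We never follow the spin structure through this reduction. The steps are the same in every model, so the outcome can be read off from a single two-dimensional example.

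Several ingredients are borrowed. The reduction is modelled on the cut-and-paste classification of surfaces \cite{Brahana}, whose moves are the chord slides of \cite{ABP}; Meusburger and Vo{\ss} \cite{MV} use such slides with Hopf monoids. Our notation is Sweedler's, in the form valid for symmetric monoidal categories \cite{JS,Shulman}. Lemma~\ref{lem:curl} collects standard properties of the Nakayama automorphism (compare \cite{BT,NR}). That a Clifford algebra computes the parity is also known \cite{MS,BT,GK,RS}, and lemma~\ref{lem:clifford} is the sum over cycles found in Gaiotto and Kapustin \cite{GK} and Turzillo \cite{Turzillo}. What we add is the eight-letter proof of $\eta^2=\chi^2$, and the use of the Clifford model to keep the books for all other models. Every algebraic statement we need is proved below.

\section{Spin state sum models}\label{sec:models}

\subsection{Spin geometry of diagrams}

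Let $\Sigma_g$ be a closed connected oriented surface of genus $g$. A spin structure $s$ is a class in the first mod 2 cohomology of the frame bundle which is non-zero on the fibres. If $c$ is a disjoint union of $n$ embedded circles and $\tilde c$ is its tangential lift, put $q_s(c)=s(\tilde c)+n \bmod 2$. Johnson \cite{Johnson} showed that $q_s$ is a well-defined quadratic form on $H_1(\Sigma_g,\Zb_2)$ refining the intersection form. The parity is its Arf invariant,
\begin{equation}\label{eq:parity}
P(s)=2^{-g}\sum_{\alpha\in H_1(\Sigma_g,\Zb_2)}(-1)^{q_s(\alpha)}=\pm1,
\end{equation}
and $s$ is called even or odd according to this sign.

Take a triangulation, possibly degenerate, with $V$ vertices. Its dual graph $G$ is connected and trivalent, and by Euler's formula has first Betti number
\begin{equation}\label{eq:betti}
N=2g+V-1.
\end{equation}

\begin{definition}
A diagram $D$ for $(\Sigma_g,s)$ is the drawing of $G$ given by a generic orientation-preserving immersion in $\Rb^2$ of a regular neighbourhood of $G$, under which the spin structure of the plane pulls back to $s$.
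\end{definition}

This includes all the diagrams of \cite{BT,Tavares}. There $s$ is induced by an immersion in $\Rb^3$, and the neighbourhood of $G$ is given the blackboard framing and flattened onto the plane. These operations are regular homotopies, so they do not change the induced spin structure.

\begin{lemma}\label{lem:crossings}
If $c$ is a mod 2 cycle in $G$, then $q_s(c)$ is the number mod 2 of crossings of $D$ with both strands in $c$.
\end{lemma}
\begin{proof}
As $G$ is trivalent, $c$ is a disjoint union of circles. Since $s$ comes from the plane, each circle contributes its rotation number plus one to $q_s(c)$. By Whitney's formula \cite{Whitney}, the rotation number of a generic closed plane curve plus one is congruent mod 2 to its number of double points. Two different closed plane curves cross an even number of times.
\end{proof}

\subsection{Models with crossings}

The data $(C,B,R)$ of a planar model describe a special Frobenius algebra over a field $k$, the 2-2 move being associativity and the 1-3 move the unit law. As the theorem is stated in this language, we start from it. Thus $A$ is a finite-dimensional unital associative algebra with product $m$, and $\eps\colon A\to k$ is a linear map for which $\beta=\eps\circ m$ is non-degenerate. The element $B\in A\ot A$ is the inverse of $\beta$, as expressed by the snake identities
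\[
(\id\ot\beta)(B\ot\id)=\id=(\beta\ot\id)(\id\ot B).
\]
The constant $R\in k$ is non-zero and satisfies $R\,m(B)=1$, and $C(a,b,c)=\eps(abc)$.

\begin{definition}[{\cite[Definition 4.5]{Tavares}}]
A spin state sum model consists of $(C,B,R)$ and a linear map $\lambda\colon A\ot A\to A\ot A$ such that
\begin{enumerate}[label=B\arabic*), ref=(B\arabic*), itemsep=0pt]
\item\label{B1} $(\beta\ot\id)(\id\ot\lambda)=(\id\ot\beta)(\lambda\ot\id)$;
\item\label{B2} $(\id\ot m)(\lambda\ot\id)=\lambda(m\ot\id)(\id\ot\lambda)$;
\item\label{B3} $\lambda^2=\id$;
\item\label{B4} $(\lambda\ot\id)(\id\ot\lambda)(\lambda\ot\id)=(\id\ot\lambda)(\lambda\ot\id)(\id\ot\lambda)$;
\item\label{B5} $(\beta\ot\id)(\id\ot\lambda)(B\ot\id)=(\id\ot\beta)(\lambda\ot\id)(\id\ot B)$.
\end{enumerate}
The common value of the two sides of \ref{B5} is the curl $\varphi\colon A\to A$.
\end{definition}

A diagram is read from bottom to top, with cups, caps, crossings and nodes standing for $B$, $\beta$, $\lambda$ and $C$. The three legs of a node point down; other nodes are shorthand for this one with cups attached. The result is a number $|D|\in k$, and the partition function is
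\[
Z=R^V|D|.
\]

\section{Algebraic structure of words}\label{sec:algebra}

\subsection{Letters and pairs}

By \ref{B3} and \ref{B4}, $\lambda$ generates an action of the symmetric group on $A^{\ot n}$. Let $\lambda_n$ be the permutation of $A^{\ot n}\ot A$ that brings the last factor to the front. Call a map $f\colon A^{\ot p}\to A^{\ot r}$ \emph{natural} if $\lambda_r(f\ot\id)=(\id\ot f)\lambda_p$. Composites and tensor products of natural maps are natural.

In view of \ref{B3}, axioms \ref{B1}, \ref{B2} and \ref{B4} say that $\beta$, $m$ and $\lambda$ are natural. Applying $f\mapsto(\id\ot f\ot\id)(B\ot\id\ot B)$ to both sides of \ref{B1} gives $(\lambda\ot\id)(\id\ot B)=(\id\ot\lambda)(B\ot\id)$, so $B$ is natural too. Hence so are the unit $R\,m(B)$, $\eps$, $C$ and $\varphi$. In short, all our maps lie in a symmetric monoidal category with symmetry $\lambda$, and we can use the usual notation for such a category.

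Give the factors of $A^{\ot n}$ names, called \emph{letters}. An expression in which each letter appears exactly once denotes the following map: permute the factors, \emph{using $\lambda$}, into the order in which the letters are written, then carry out the operations shown. For example, if the factors are named $a,b$, then $ab$ is $m$ and $ba$ is $m\lambda$. Letters are therefore not vectors, and we can leave all crossings implicit.

An identity between expressions may be used inside a larger expression, wherever its tensor factors stand. Indeed, by naturality the larger expression can be computed by gathering the letters of the smaller one, applying the map that the smaller one denotes, and then doing the rest. For the same reason expressions may be substituted for letters, and scalar factors $\eps(\cdots)$ may be moved freely.

Two letters $x,\bx$ form a \emph{pair of type} $i\in\Zb_2$ if they are not inputs but are supplied by the element $\lambda^iB$. Read in the order $\bx,x$, the same pair has type $i+1$. For a pair of type 0 the snake identities and axiom \ref{B5} become
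\begin{equation}\label{eq:snake}
x\,\eps(\bx a)=a=\eps(ax)\,\bx,\qquad\qquad \eps(xa)\,\bx=\varphi(a)=x\,\eps(a\bx).
\end{equation}

\begin{lemma}\label{lem:curl}
The curl has the following properties.
\begin{enumerate}[label=C\arabic*), ref=(C\arabic*), itemsep=0pt]
\item\label{C1} $\eps(ab)=\eps(b\,\varphi(a))=\eps(\varphi(b)\,a)$.
\item\label{C2} $\varphi$ is an algebra automorphism and $\varphi^2=\id$.
\item\label{C3} Applying $\varphi$ to either letter of a pair changes the type of the pair.
\item\label{C4} For a pair of type $i$, \ $ax\ot\bx=x\ot\bx\,\varphi^i(a)$ \ and \ $xa\ot\bx=x\ot\varphi^{i+1}(a)\,\bx$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x,\bx$ and $y,\by$ have type 0. By \eqref{eq:snake},
\[
\eps(b\,\varphi(a))=\eps(bx)\,\eps(a\bx)=\eps(ab),\qquad \eps(\varphi(b)\,a)=\eps(xb)\,\eps(\bx a)=\eps(ab),
\]
which is \ref{C1}. It follows that $\eps(ab)=\eps(b\,\varphi(a))=\eps(\varphi^2(a)\,b)$ and that
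\[
\eps(c\,\varphi(ab))=\eps(abc)=\eps(bc\,\varphi(a))=\eps(c\,\varphi(a)\varphi(b)).
\]
Non-degeneracy now gives \ref{C2}. For \ref{C3}, use $\varphi^2=\id$ together with
\[
\varphi(x)\ot\bx=\eps(yx)\,\by\ot\bx=\by\ot y,\qquad x\ot\varphi(\bx)=x\ot y\,\eps(\bx\by)=\by\ot y.
\]
Lastly, $ax\ot\bx=y\,\eps(\by ax)\ot\bx=y\ot\by a$. This is the first identity of \ref{C4} for $i=0$, and applying $\id\ot\varphi$ gives it for $i=1$. The second identity is the first one for the reversed pair $\bx,x$, with $\varphi^{i+1}(a)$ in place of $a$.
\end{proof}

\subsection{Handles}

For pairs $x,\bx$ of type $i$ and $y,\by$ of type $j$, define $h_{ij}=xy\bx\by\in A$. The preferred elements of \cite{Tavares} are the handle without curls and the handle with a curl on each loop. By \ref{C3} these are
\[
\eta=h_{00},\qquad \chi=h_{11}.
\]

\begin{lemma}\label{lem:handle}
For pairs $x,\bx$ of type $i$ and $y,\by$ of type $j$,
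\begin{equation}\label{eq:handle}
x\,a\,y\,b\,\bx\,c\,\by=h_{ij}\;\varphi^i(c)\,\varphi^{i+j+1}(b)\,\varphi^j(a).
\end{equation}
\end{lemma}
\begin{proof}
One uses \ref{C4} three times, sliding along the pairs $y$, $x$ and $y$:
\begin{align*}
x\,a\,y\,b\,\bx\,c\,\by
&=x\,a\,y\,\varphi^{j+1}(c)\,b\,\bx\,\by\\
&=x\,\varphi^{i+j}(c)\,\varphi^{i+1}(b)\,a\,y\,\bx\,\by\\
&=xy\bx\by\;\varphi^i(c)\,\varphi^{i+j+1}(b)\,\varphi^j(a).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:handles}
The $h_{ij}$ are central, $h_{01}=h_{10}=\eta$, and $\eta^2=\chi^2$.
\end{proposition}
\begin{proof}
By \ref{C4} and \eqref{eq:handle}, $a\,xy\bx\by=xy\bx\,\varphi^i(a)\,\by=h_{ij}\,a$, so $h_{ij}$ is central.

If $i=0$ then \ref{C4} gives $xy\bx=x\,\varphi(y)\,\bx$, so $h_{00}=h_{01}$. If $j=0$ it gives $y\bx\by=y\,\varphi(\bx)\,\by$, so $h_{00}=h_{10}$.

Now let the pairs $x,\bx$ and $y,\by$ have type 0, and let $u,\bu$ and $v,\bv$ have type 1. Apply \eqref{eq:handle} with $a=c=1$ to the word $xyuv\bx\by\bu\bv$, once for the first two pairs and once for the last two:
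\[
\eta^2=\eta\,\varphi(u)\varphi(v)\,\bu\bv\;=\;xyuv\bx\by\bu\bv\;=\;xy\,\chi\,\varphi(\bx)\varphi(\by)=\chi^2 .
\]
The outer equalities hold by \ref{C3} and because $\chi$ is central.
\end{proof}

\section{The partition function}\label{sec:partition}

We need to evaluate one model by hand.

\begin{example}[The Clifford model]
Let $A=\Rb[\theta]/(\theta^2-1)$, with $\eps(1)=1$ and $\eps(\theta)=0$. Then $B=1\ot1+\theta\ot\theta$ and $R=\frac12$. Put $\lambda(\theta^p\ot\theta^r)=(-1)^{pr}\theta^r\ot\theta^p$. Axioms \ref{B1}--\ref{B4} hold because this is the sign rule for $\Zb_2$-graded spaces and $m,\beta$ are even. Both sides of \ref{B5} send $\theta^p$ to $(-1)^p\theta^p$. In this model
\begin{equation}\label{eq:clifford}
m(\lambda B)=0,\qquad h_{ij}=\sum_{p,r\in\Zb_2}(-1)^{ip+jr+pr}=2(-1)^{ij}.
\end{equation}
\end{example}

\begin{lemma}\label{lem:clifford}
In the Clifford model $|D|=2^{N-g}P(s)$.
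\end{lemma}
\begin{proof}
Expand $|D|$ in the basis $1,\theta$. Labels are constant along the edges of $G$, and a labelling contributes exactly when the edges labelled $\theta$ form a mod 2 cycle $c$. Its weight is a factor $-1$ for each crossing with both strands in $c$, which is $(-1)^{q_s(c)}$ by lemma~\ref{lem:crossings}. The $2^N$ cycles of $G$ map linearly onto $H_1(\Sigma_g,\Zb_2)$, so each class occurs $2^{N-2g}$ times. The claim follows from \eqref{eq:parity}.
\end{proof}

\begin{theorem}\label{theo:main}
Let $(C,B,R,\lambda)$ be a spin state sum model over any field. For every triangulation of $\Sigma_g$ and every diagram for $(\Sigma_g,s)$,
\[
Z(\Sigma_g,s)=
\begin{cases}
R\,\eps(\eta^g)&(s\text{ even}),\\
R\,\eps(\chi\eta^{g-1})&(s\text{ odd}).
\end{cases}
\]
\end{theorem}
\begin{proof}
A \emph{word} will mean a product of letters that are all matched in pairs. By \ref{C2} and \ref{C3}, applying $\varphi$ to part of a word changes only the types of its pairs.

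\smallskip
\emph{From the diagram to a word.} Every strand of $D$ runs down from a node or a cap to a cup. So $|D|$ is a product of factors $\eps(abc)$ and $\eps(ab)$, with one pair of letters for each cup. The graph with the factors as vertices and the pairs as edges is a subdivision of $G$.

Suppose a pair has its letters in two different factors. Rotating these factors by \ref{C1}, which may change some types, one brings their product to the form $\eps(ax)\,\eps(\bx b)$. If the pair now has type $i$, this equals $\eps(\varphi^i(a)\,b)$ by \eqref{eq:snake} and \ref{C3}. An edge of the graph has been contracted. After contracting a spanning tree, $|D|=\eps(w)$ for a word $w$ with $N$ pairs.

\smallskip
\emph{Shortening the word.} Name each pair so that its unbarred letter comes first, and make the following two moves for as long as either is possible.
\begin{itemize}[itemsep=0pt]
\item If two pairs interlace, as in $\cdots x\cdots y\cdots\bx\cdots\by\cdots$, remove them by lemma~\ref{lem:handle}. This produces a central factor $\eta$ or $\chi$, by proposition~\ref{prop:handles}.
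\item If a pair of type 0 has adjacent letters, remove it. This produces the factor $m(B)=R^{-1}$.
\end{itemize}
Say the first move is made $t$ times, producing $\chi$ on $l$ of these occasions, and the second move is made $d$ times. Then
\begin{equation}\label{eq:reduced}
|D|=R^{-d}\,\eps(\eta^{t-l}\chi^l\,w'),
\end{equation}
where the word $w'$ admits neither move. If $w'$ is not empty, take a pair whose letters are closest together. They are adjacent, since no two pairs interlace, and so the pair has type 1.

\smallskip
\emph{Counting the moves.} Each step above depended only on the order of the letters and the types of the pairs. Hence \eqref{eq:reduced} holds, with the same $t,l,d$ and $w'$, in every model, and in particular in the Clifford model. There an adjacent pair of type 1 vanishes by \eqref{eq:clifford}, whereas $|D|\neq0$ by lemma~\ref{lem:clifford}. So $w'$ is empty and $2t+d=N$. In the Clifford model \eqref{eq:reduced} now reads
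\[
2^{N-g}P(s)=2^{d+t}(-1)^l=2^{N-t}(-1)^l.
\]
Therefore $t=g$ and $(-1)^l=P(s)$, and $d=V-1$ by \eqref{eq:betti}.

Returning to the given model, $Z=R^V|D|=R\,\eps(\eta^{g-l}\chi^l)$, where $l$ is even exactly when $s$ is. Since $\chi^2=\eta^2$, this is the stated formula.
\end{proof}

\section{Final remarks}

\subsection{Summary of results}

\begin{description}[itemsep=2pt]
\item[Invariance is a consequence.] The formula holds for every diagram and mentions neither the triangulation nor the immersion. The invariance statements \cite[Lemma 4.6, Theorem 4.7]{Tavares} are therefore recovered without comparing any two diagrams. Beyond elementary facts about surfaces, the topology used is Johnson's form, which defines the parity, and Whitney's count of double points mod 2.
\item[Parity comes from one word.] The word $xyuv\bx\by\bu\bv$ describes an octagon with opposite sides glued. It contains both an even and an odd handle, and whichever is cut out, the remainder is a handle of the same kind. No projectors, semisimplicity or division by 2 are needed to see this in the algebra.
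\end{description}

\subsection{Future research directions}

Lemma~\ref{lem:handle} already has free letters, so it should adapt to surfaces with boundary. It would also be interesting to have similar reductions for the $r$-spin models of Runkel and Szegedy \cite{RS} and the pin models of Turzillo \cite{Turzillo}. In each case one would need a small model that can take over the counting done here by the Clifford algebra.

\end{document}
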